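\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\calF{\mathcal{F}}
\newcommand\calK{\mathcal{K}}
\newcommand\Ehr{\mathrm{Ehr}}
\newcommand\inn{\mathrm{in}}
\newcommand\out{\mathrm{out}}

\title{Flow Polytopes, Divided Differences, and Unimodality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A directed acyclic graph (DAG) is full if two edges enter and two edges leave each inner vertex.
Von Bell, Braun, Bruegge, Hanely, Peterson, Serhiyenko, and Yip showed that the flow polytope of a full DAG is Gorenstein and that its $h^*$-polynomial is unimodal.
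Their proof of unimodality depends on regular unimodular triangulations and on the $g$-theorem.
We give a short proof that uses neither.
After a change of variables, each inner vertex acts on the generating function for integer flows by a divided difference, and the product rule shows that the $h^*$-polynomial is $\gamma$-nonnegative.
The argument extends to all Gorenstein flow polytopes.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Counting the integer flows in a network is a basic instance of counting lattice points in a polytope.
For a directed acyclic graph (DAG) $G$, the nonnegative flows of strength one form the \emph{flow polytope} $\calF_1(G)$, and the numbers of nonnegative integer flows of all strengths are encoded by its Ehrhart $h^*$-polynomial.

Von Bell, Braun, Bruegge, Hanely, Peterson, Serhiyenko, and Yip~\cite{vB} studied \emph{full} DAGs, in which each inner vertex has two incoming and two outgoing edges.
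Their work on ample framings and gentle algebras culminates in the following result~\cite[Corollary~6.11, Theorem~6.17, Corollary~6.20]{vB}: \emph{the flow polytope of a full DAG is Gorenstein, and its $h^*$-polynomial is symmetric and unimodal.}
They prove the Gorenstein property twice, once through $\tau$-tilting theory and once by a short argument with the all-ones flow.
The deeper assertion is unimodality.
For this they combine the regular unimodular triangulations of Danilov, Karzanov, and Koshevoy~\cite{DKK} with a theorem of Bruns and R\"omer~\cite{BrunsRomer}.
That theorem extends work of Athanasiadis~\cite{Athanasiadis} and rests on the $g$-theorem for simplicial polytopes~\cite{Stanley}.

The other proofs that we know also pass through deep general results.
Braun and Cornejo~\cite{BraunCornejo} made the Bruns--R\"omer construction explicit for flow polytopes, but the $g$-theorem is still needed to obtain unimodality from it.
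One may instead apply the Lefschetz theorem of Adiprasito, Papadakis, Petrotou, and Steinmeyer~\cite{APPS} for Gorenstein polytopes with the integer decomposition property.
Very recently, Liu and Tang~\cite{LiuTang} deduced from Choi's proof of Gal's conjecture that a Gorenstein polytope with a flag unimodular triangulation has a $\gamma$-nonnegative $h^*$-polynomial.
The triangulations in~\cite{DKK} are flag, so this settles the question of $\gamma$-nonnegativity raised in~\cite{vB}.
For strongly planar DAGs an elementary approach is available: their flow polytopes are order polytopes~\cite{MMS}, and Br\"and\'en's theorem on graded posets~\cite{Branden} applies.

This paper gives an elementary proof that works for every full DAG.
It contains the following.
\begin{enumerate}
\item A formula for the Ehrhart series of $\calF_1(G)$ with one divided difference for each inner vertex (Lemma~\ref{lem:recursion}).
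\item A proof of the result of von Bell et al., together with $\gamma$-nonnegativity (Theorem~\ref{thm:main}).
It needs only this formula and the product rule (Lemma~\ref{lem:cone}).
It uses no triangulation, commutative algebra, or representation theory.
\item An extension of the argument to every Gorenstein flow polytope (Theorem~\ref{thm:balanced}, Corollary~\ref{cor:all}).
\end{enumerate}
In view of~\cite{LiuTang}, the contribution in (2) and (3) is the proof and not the statement.
The results of~\cite{vB} on ample framings and $\tau$-tilting posets are neither used nor reproved here.

Several ingredients are familiar.
The all-ones argument for the Gorenstein property is taken from~\cite{vB}.
Eliminating one vertex at a time is standard in the study of Kostant partition functions; see~\cite{BV}.
Our change of variables is classical for Eulerian polynomials (Remark~\ref{rem:eulerian}), and Cheng and Xin~\cite{ChengXin} use an equivalent substitution in one variable to study $\gamma$-positivity for products of polytopes.
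The product rule for divided differences is also classical~\cite{deBoor}, and Li and Shao~\cite{LiShao} use it in their work on Ehrhart positivity.
The step we have not seen elsewhere is to make the substitution separately on each edge of a cut and to work in the cone generated by products of the polynomials $u_i$ and $u_iu_j-1$.

Section~\ref{sec:background} fixes notation.
In Section~\ref{sec:enumerating}, we derive the formula for the Ehrhart series.
In Section~\ref{sec:full}, we prove the main theorem.
Section~\ref{sec:gorenstein}, which is not needed for the main theorem, treats inner vertices of arbitrary degree.

\section{Background on Flow Polytopes}\label{sec:background}

\subsection{Flows and Full DAGs}

Throughout, $G=(V,E)$ is a finite DAG with at least one edge.
We allow parallel edges and any number of sources and sinks.
Write $\inn(v)$ and $\out(v)$ for the sets of edges entering and leaving $v$.
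The vertex $v$ is \emph{inner} if both sets are nonempty.
We let $n$ be the number of inner vertices and $k$ the number of edges that leave a source.
A \emph{route} is a directed path of positive length from a source to a sink.

\begin{definition}
A \emph{flow} is a function $f:E\to\R$ that is \emph{conserved} at each inner vertex $v$, meaning that $\sum_{e\in\inn(v)}f(e)=\sum_{e\in\out(v)}f(e)$.
Its \emph{strength} is the sum of its values on the $k$ edges that leave a source.
The \emph{flow polytope} $\calF_1(G)$ consists of the nonnegative flows of strength one.
We call $G$ \emph{full} if $|\inn(v)|=|\out(v)|=2$ for each inner vertex $v$.
\end{definition}

The vertices of $\calF_1(G)$ are the indicator vectors of the routes, so it is a lattice polytope.

\begin{example}\label{ex:graph}
Our running example has source $0$, inner vertices $1,2,3$, and sink $4$.
It is the edge-disjoint union of the routes $01234$, $0134$, and $024$, so the edges $01$ and $34$ are doubled.
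This DAG is full, with $n=k=3$.
In~\cite{vB} it appears as the full contraction of $G(2,7)$.
\end{example}

\subsection{Ehrhart Series and Gorenstein Polytopes}

For a lattice polytope $P\subset\R^E$, the \emph{$h^*$-polynomial} is defined by
\[
\Ehr_P(t)=\sum_{m\geq0}|mP\cap\Z^E|\,t^m=\frac{h^*_P(t)}{(1-t)^{\dim P+1}}\, ,
\]
and it satisfies $h^*_P(1)\neq0$; see~\cite[Chapter~3]{BeckRobins}.
Hence, if $\Ehr_P(t)=h(t)/(1-t)^N$ for a polynomial $h$ with $h(1)\neq0$, then $h=h^*_P$.

\begin{definition}\label{def:gorenstein}
A lattice polytope $P$ is \emph{Gorenstein of index $k$} if there is a lattice point $\mathbf{c}\in kP$ such that $kP-\mathbf{c}$ is reflexive.
This means that $kP-\mathbf{c}$ is cut out in its linear span by inequalities $\ell\leq1$, where each $\ell$ is a linear form with integer coefficients.
\end{definition}

\begin{definition}\label{def:gamma}
A polynomial of degree $s$ is \emph{$\gamma$-nonnegative} if it is a nonnegative linear combination of the polynomials $t^j(1+t)^{s-2j}$ with $0\leq j\leq s/2$.
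\end{definition}

The coefficients of each $t^j(1+t)^{s-2j}$ are symmetric about $s/2$ and weakly increase up to $s/2$.
A $\gamma$-nonnegative polynomial is therefore symmetric and unimodal.

\section{Enumerating Integer Flows}\label{sec:enumerating}

In this section $G$ is full, and we build its integer flows one vertex at a time.
List the inner vertices as $v_1,\ldots,v_n$ so that every edge between two of them goes from a smaller index to a larger one.
For $0\leq r\leq n$, let $E_r$ be the set of edges whose tail is a source or one of $v_1,\ldots,v_r$.
Let $C_r$ be the set of edges in $E_r$ whose head is not one of $v_1,\ldots,v_r$.
Then
\[
\inn(v_r)\subseteq C_{r-1}\qquad\text{and}\qquad C_r=\bigl(C_{r-1}\setminus\inn(v_r)\bigr)\cup\out(v_r)\, .
\]
Give the edges of $C_0$ the colors $1,\ldots,k$.
For $r=1,\ldots,n$, pass the two colors $i_r,j_r$ on $\inn(v_r)$ to the two edges of $\out(v_r)$, in either order.
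By induction, each color occurs exactly once on each $C_r$.
In particular, $i_r\neq j_r$.
Denote the color of $e$ by $c(e)$.

We write $g|_{a\to b}$ for the result of substituting $b$ for the variable $a$ in $g$.

\begin{definition}\label{def:g}
Define $g_0,\ldots,g_n\in\R[u_1,\ldots,u_k]$ by $g_0=1$ and
\begin{equation}\label{eq:g}
g_r=\frac{(u_i^2-1)\,g_{r-1}|_{u_j\to u_i}-(u_j^2-1)\,g_{r-1}|_{u_i\to u_j}}{2(u_i-u_j)}\, ,
\qquad (i,j)=(i_r,j_r)\, .
\end{equation}
These are polynomials because the numerator vanishes when $u_i=u_j$.
\end{definition}

\begin{lemma}\label{lem:recursion}
If $G$ is a full DAG, then
\[
\Ehr_{\calF_1(G)}(t)=\frac{g_n(u,\ldots,u)}{(1-t)^k}\, ,\qquad\text{where } u=\frac{1+t}{1-t}\, .
\]
\end{lemma}

\begin{proof}
Consider the formal power series
\[
Z_r(y_1,\ldots,y_k)=\sum_f\ \prod_{e\in C_r}y_{c(e)}^{f(e)}\, ,
\]
summed over all $f:E_r\to\Z_{\geq0}$ that are conserved at $v_1,\ldots,v_r$.
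By conservation, the degree of the monomial of $f$ is the strength of $f$.
Thus
\[
Z_0=\prod_{l=1}^k\frac1{1-y_l}\qquad\text{and}\qquad Z_n(t,\ldots,t)=\Ehr_{\calF_1(G)}(t)\, .
\]
Let $(i,j)=(i_r,j_r)$.
If $f$ takes the values $a$ and $b$ on $\inn(v_r)$, then extending it from $E_{r-1}$ to $E_r$ means distributing $a+b$ units over the two edges of $\out(v_r)$.
This replaces the factor $y_i^ay_j^b$ by
\[
\sum_{a'+b'=a+b}y_i^{a'}y_j^{b'}=\frac{y_i\cdot y_i^{a+b}-y_j\cdot y_j^{a+b}}{y_i-y_j}\, .
\]
Summing over $f$ gives, in the fraction field of $\R[[y_1,\ldots,y_k]]$,
\begin{equation}\label{eq:Z}
Z_r=\frac{y_i}{y_i-y_j}\,Z_{r-1}|_{y_j\to y_i}+\frac{y_j}{y_j-y_i}\,Z_{r-1}|_{y_i\to y_j}\, .
\end{equation}

Now put $u_l=(1+y_l)/(1-y_l)$ for each $l$.
Then
\[
u_i^2-1=\frac{4y_i}{(1-y_i)^2}\qquad\text{and}\qquad u_i-u_j=\frac{2(y_i-y_j)}{(1-y_i)(1-y_j)}\, ,
\]
and therefore
\begin{equation}\label{eq:key}
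\frac{y_i}{y_i-y_j}\cdot\frac{1-y_j}{1-y_i}=\frac{u_i^2-1}{2(u_i-u_j)}\, .
\end{equation}
We claim that $Z_r=Z_0\,g_r$, which holds for $r=0$.
Suppose that $Z_{r-1}=Z_0\,g_{r-1}$.
The substitution $y_j\to y_i$ multiplies $Z_0$ by $(1-y_j)/(1-y_i)$.
So by~\eqref{eq:key}, the first term of~\eqref{eq:Z} equals
\[
Z_0\cdot\frac{u_i^2-1}{2(u_i-u_j)}\cdot g_{r-1}|_{u_j\to u_i}\, .
\]
The second term is given by the same formula with $i$ and $j$ exchanged, and the two add up to $Z_0\,g_r$ by~\eqref{eq:g}.
This proves the claim, and the lemma follows by taking $r=n$ and $y_1=\cdots=y_k=t$.
\end{proof}

\section{Unimodality for Full DAGs}\label{sec:full}

We next find a form of positivity that is preserved by the recursion~\eqref{eq:g}.
We use one auxiliary variable $x$.

\begin{definition}\label{def:cone}
A \emph{basic factor} is a polynomial of the form $a$ or $ab-1$, where $a$ and $b$ are among the variables $x,u_1,\ldots,u_k$ and may be equal.
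For $m\geq0$, let $\calK_m$ be the set of nonnegative linear combinations of those products of basic factors that have degree exactly $m$.
Thus $\calK_0=\R_{\geq0}$, and we set $\calK_{-1}=\{0\}$.
\end{definition}

Clearly $\calK_l\calK_m\subseteq\calK_{l+m}$.
Substituting one variable for another sends each basic factor to a basic factor of the same degree, so it maps $\calK_m$ into itself.

\begin{lemma}\label{lem:cone}
For each $j$, the divided difference
\[
\partial_jp=\frac{p-p|_{x\to u_j}}{x-u_j}
\]
maps $\calK_m$ into $\calK_{m-1}$.
\end{lemma}

\begin{proof}
The operator $\partial_j$ is linear and annihilates every polynomial that does not involve $x$.
On the basic factors that involve $x$, we have
\[
\partial_jx=1\, ,\qquad\partial_j(xu_l-1)=u_l\, ,\qquad\partial_j(x^2-1)=x+u_j\, .
\]
So the assertion holds for a single basic factor.
It follows for products by induction on the number of factors, using the product rule
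\[
\partial_j(pq)=(\partial_jp)\,q+p|_{x\to u_j}\,(\partial_jq)\, .\qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a full DAG with $n$ inner vertices and $k$ edges leaving sources.
Then $\calF_1(G)$ is Gorenstein of index $k$, and its $h^*$-polynomial is $\gamma$-nonnegative of degree $n$.
In particular, the $h^*$-polynomial is symmetric and unimodal.
\end{theorem}

\begin{proof}
The all-ones function $\mathbf{1}$ is a flow of strength $k$.
If $L$ is the vector space of flows of strength zero, then
\[
k\calF_1(G)-\mathbf{1}=\{f\in L:-f(e)\leq1\text{ for all }e\in E\}\, .
\]
Hence $\calF_1(G)$ is Gorenstein of index $k$.

Next we show that $g_r\in\calK_r$, starting from $g_0=1$.
Suppose that $g_{r-1}\in\calK_{r-1}$, and let $(i,j)=(i_r,j_r)$.
Then
\[
p=(x^2-1)\,g_{r-1}|_{u_i\to x,\,u_j\to x}
\]
lies in $\calK_{r+1}$.
Equation~\eqref{eq:g} says that $g_r=\frac12(\partial_jp)|_{x\to u_i}$, which lies in $\calK_r$ by Lemma~\ref{lem:cone}.

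When all variables are set equal to $u$, each basic factor becomes $u$ or $u^2-1$.
Hence
\[
g_n(u,\ldots,u)=\sum_{0\leq j\leq n/2}\lambda_j\,(u^2-1)^ju^{n-2j}\qquad\text{with all }\lambda_j\geq0\, .
\]
For $u=(1+t)/(1-t)$ we have $u^2-1=4t/(1-t)^2$, so Lemma~\ref{lem:recursion} gives
\[
\Ehr_{\calF_1(G)}(t)=\frac{\sum_j4^j\lambda_j\,t^j(1+t)^{n-2j}}{(1-t)^{n+k}}\, .
\]
Setting $t=0$ shows that $\lambda_0=1$.
The numerator thus has degree $n$ and is positive at $t=1$.
It is therefore the $h^*$-polynomial, and it is $\gamma$-nonnegative.
\end{proof}

\begin{example}\label{ex:computation}
In Example~\ref{ex:graph}, give the three listed routes the colors $1,2,3$ in order.
The pairs of colors at the inner vertices are $\{1,2\}$, $\{1,3\}$, and $\{1,2\}$.
The recursion gives
\begin{align*}
g_1&=\tfrac12(u_1+u_2)\, ,\\
g_2&=\tfrac14\bigl((u_1+u_2)(u_1+u_3)+(u_3^2-1)\bigr)\, ,\\
g_3(u,u,u)&=u^3+u(u^2-1)\, .
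\end{align*}
So the $h^*$-polynomial is $(1+t)^3+4t(1+t)=1+7t+7t^2+t^3$.
This agrees with the value obtained from the $\tau$-tilting poset in~\cite[Example~6.12]{vB}.
\end{example}

\begin{remark}\label{rem:eulerian}
If $G$ is a path with every edge doubled, then $\calF_1(G)$ is a cube and its $h^*$-polynomial is an Eulerian polynomial.
In this case the polynomials $P_r(u)=(u^2-1)\,g_r(u,u)$ satisfy $P_r=\frac12(u^2-1)P_{r-1}'$.
Up to normalization, this is the classical recursion for the derivatives of the hyperbolic tangent; compare~\cite{Hoffman}.
\end{remark}

\section{Gorenstein Flow Polytopes}\label{sec:gorenstein}

Call $G$ \emph{balanced} if $|\inn(v)|=|\out(v)|$ for each inner vertex $v$.
Our argument applies to these DAGs as well, with a vertex of in-degree $d$ contributing $d-1$ divided differences.

\begin{theorem}\label{thm:balanced}
If $G$ is a balanced DAG, then $\calF_1(G)$ is Gorenstein of index $k$, and its $h^*$-polynomial is $\gamma$-nonnegative of degree $s=\sum_{r=1}^n(|\inn(v_r)|-1)$.
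\end{theorem}

\begin{proof}
The function $\mathbf{1}$ is again a flow, so the Gorenstein property follows as before.
Color the edges as in Section~\ref{sec:enumerating}, passing the colors on $\inn(v_r)$ bijectively to $\out(v_r)$, and define $Z_r$ and $u_l$ as in the proof of Lemma~\ref{lem:recursion}.
Let $I$ be the set of colors at $v_r$ and let $d=|I|$.
Suppose that $Z_{r-1}=Z_0\,g$ with $g\in\calK_m\cap\R[u_1,\ldots,u_k]$.
We show that $Z_r/Z_0\in\calK_{m+d-1}\cap\R[u_1,\ldots,u_k]$.

Passing from $Z_{r-1}$ to $Z_r$ replaces each monomial of degree $a$ in the variables $y_i$, $i\in I$, by the sum of all such monomials.
By the partial fraction expansion of $\prod_{i\in I}(1-y_iz)^{-1}$, this sum is
\[
\sum_{i\in I}y_i^a\prod_{j\in I\setminus\{i\}}\frac{y_i}{y_i-y_j}\, .
\]
Hence
\[
Z_r=\sum_{i\in I}Z_{r-1}|_{y_j\to y_i\ (j\in I)}\prod_{j\in I\setminus\{i\}}\frac{y_i}{y_i-y_j}\, .
\]
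The substitution in the $i$-th term multiplies $Z_0$ by $\prod_{j\in I\setminus\{i\}}(1-y_j)/(1-y_i)$.
Applying~\eqref{eq:key} once for each $j$, we obtain
\[
\frac{Z_r}{Z_0}=\sum_{i\in I}\frac{p|_{x\to u_i}}{\prod_{j\in I\setminus\{i\}}(u_i-u_j)}\, ,
\qquad\text{where }p=\Bigl(\frac{x^2-1}{2}\Bigr)^{d-1}g|_{u_j\to x\ (j\in I)}\, .
\]
By Lagrange's formula, this sum is the coefficient of $x^{d-1}$ in the polynomial in $x$ of degree less than $d$ that agrees with $p$ at $x=u_i$ for all $i\in I$.
Write $I=\{l_1,\ldots,l_d\}$.
By Newton's formula for the same polynomial, this coefficient equals
\[
(\partial_{l_{d-1}}\cdots\partial_{l_1}p)|_{x\to u_{l_d}}\, .
\]
Since $p\in\calK_{m+2d-2}$, Lemma~\ref{lem:cone} shows that it lies in $\calK_{m+d-1}$.

By induction, $Z_n/Z_0\in\calK_s$.
The last paragraph of the proof of Theorem~\ref{thm:main} now applies with $Z_n/Z_0$ in place of $g_n$ and $s$ in place of $n$.
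\end{proof}

An edge is \emph{idle} if it is the only edge entering, or the only edge leaving, some inner vertex.
A DAG with no idle edges and a Gorenstein flow polytope is known to be balanced; see~\cite[Proposition~6.15]{vB} and~\cite[Section~3]{BraunCornejo}.
We include the short argument in the next proof.

\begin{corollary}\label{cor:all}
For any DAG $G$, if $\calF_1(G)$ is Gorenstein, then its $h^*$-polynomial is $\gamma$-nonnegative and hence unimodal.
\end{corollary}

\begin{proof}
The value of a flow on an idle edge is the sum of its values on the other side of the corresponding inner vertex.
Contracting that edge therefore gives a lattice equivalent flow polytope, and we may assume that $G$ has no idle edges.

The cone over $\calF_1(G)$ is the cone of nonnegative flows.
Every edge lies on a route, so the relative interior of this cone consists of the strictly positive flows.
A standard reformulation of the Gorenstein property (see~\cite{BrunsRomer}) says that the lattice points of the relative interior are obtained by adding one of them, $\mathbf{c}$, to the lattice points of the cone.
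Thus $\mathbf{c}$ is a positive integer flow, and $\mathbf{c}\leq f$ for every positive integer flow $f$.

Fix an edge $e$.
Each inner vertex has at least two incoming and two outgoing edges, so every edge $e'\neq e$ extends to a route that avoids $e$.
The sum of these routes and one route through $e$ is a positive integer flow with value $1$ on $e$.
Hence $\mathbf{c}(e)=1$ for every $e$.
So $\mathbf{1}$ is a flow, $G$ is balanced, and Theorem~\ref{thm:balanced} applies.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APPS}
K.~A. Adiprasito, S.~A. Papadakis, V.~Petrotou, and J.~K. Steinmeyer.
Beyond positivity in Ehrhart theory.
arXiv:2210.10734, 2022.

\bibitem{Athanasiadis}
C.~A. Athanasiadis.
Ehrhart polynomials, simplicial polytopes, magic squares and a conjecture of Stanley.
\emph{J. Reine Angew. Math.}, 583:163--174, 2005.

\bibitem{BV}
W.~Baldoni and M.~Vergne.
Kostant partitions functions and flow polytopes.
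\emph{Transform. Groups}, 13(3-4):447--469, 2008.

\bibitem{BeckRobins}
M.~Beck and S.~Robins.
\emph{Computing the Continuous Discretely}.
Springer, second edition, 2015.

\bibitem{vB}
M.~von Bell, B.~Braun, K.~Bruegge, D.~Hanely, Z.~Peterson, K.~Serhiyenko, and M.~Yip.
Triangulations of flow polytopes, ample framings, and gentle algebras.
arXiv:2203.01896, 2022. Numbering refers to the version dated 11 January 2024.

\bibitem{deBoor}
C.~de Boor.
Divided differences.
\emph{Surv. Approx. Theory}, 1:46--69, 2005.

\bibitem{Branden}
P.~Br\"and\'en.
Sign-graded posets, unimodality of $W$-polynomials and the Charney--Davis conjecture.
\emph{Electron. J. Combin.}, 11(2):R9, 2004.

\bibitem{BraunCornejo}
B.~Braun and A.~Cornejo.
Equatorial flow triangulations of Gorenstein flow polytopes.
\emph{Electron. J. Combin.}, 32(4):P4.22, 2025.

\bibitem{BrunsRomer}
W.~Bruns and T.~R\"omer.
$h$-vectors of Gorenstein polytopes.
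\emph{J. Combin. Theory Ser. A}, 114(1):65--76, 2007.

\bibitem{ChengXin}
Y.~Cheng and G.~Xin.
Weighted Euler transforms, real-rootedness, and $\gamma$-positivity.
arXiv:2611.17839, 2026.

\bibitem{DKK}
V.~I. Danilov, A.~V. Karzanov, and G.~A. Koshevoy.
Coherent fans in the space of flows in framed graphs.
In \emph{FPSAC 2012}, Discrete Math. Theor. Comput. Sci. Proc. AR, pages 481--490, 2012.

\bibitem{Hoffman}
M.~E. Hoffman.
Derivative polynomials for tangent and secant.
\emph{Amer. Math. Monthly}, 102(1):23--30, 1995.

\bibitem{LiShao}
Y.~Li and S.~Shao.
Polypositroids are Ehrhart positive.
arXiv:2611.36392, 2026.

\bibitem{LiuTang}
F.~Liu and J.~Tang.
Gal's conjecture for the $h^*$-polynomials of Gorenstein polytopes.
arXiv:2612.28518, 2026.

\bibitem{MMS}
K.~M\'esz\'aros, A.~H. Morales, and J.~Striker.
On flow polytopes, order polytopes, and certain faces of the alternating sign matrix polytope.
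\emph{Discrete Comput. Geom.}, 62(1):128--163, 2019.

\bibitem{Stanley}
R.~P. Stanley.
The number of faces of a simplicial convex polytope.
\emph{Adv. Math.}, 35(3):236--238, 1980.

\end{thebibliography}

\end{document}
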